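\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,fullpage,hyperref}
\numberwithin{equation}{section}

\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand\vd{\vec d}
\newcommand\vk{\vec k}
\newcommand\vm{\vec m}
\newcommand\vp{\vec p}
\newcommand\vA{\vec A}
\newcommand\vM{\vec M}
\newcommand\ALPHA{\vec\alpha}
\newcommand\THETA{\vec\theta}
\newcommand\CHI{\vec\chi}
\newcommand\bbA{\mathbb A}
\newcommand\BB{\mathbb B}
\newcommand\GG{\mathbb G}
\newcommand\FF{\mathbb F}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\pr{\mathbb P}
\newcommand\ex{\mathbb E}
\newcommand\fF{\mathfrak F}
\newcommand\fd{\mathfrak d}
\newcommand\fk{\mathfrak k}
\newcommand\cA{\mathcal A}
\newcommand\cE{\mathcal E}
\newcommand\cI{\mathcal I}
\newcommand\eps{\varepsilon}
\newcommand\eul{\mathrm e}
\newcommand\whp{w.h.p.}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\row}{row}
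\DeclareMathOperator{\Po}{Po}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the full rank condition for sparse random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coja-Oghlan, Gao, Hahn-Klimroth, Lee, M\"uller and Rolvien found a condition on the degree distributions under which a sparse random matrix over a finite field has full row rank with high probability.
We give a short proof of their theorem, based on a dimension count and a single random switching.
It needs neither the asymptotic rank formula nor the second moment method, works over any field, and requires only that the degrees have finite variance.
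\hfill MSC: 60B20, 15B52
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

\subsection{Background and motivation}
The question whether the rows of a sparse random matrix are linearly independent goes by several names.
In the theory of random constraint satisfaction it is the satisfiability problem for random XORSAT~\cite{Dietzfelbinger,DuboisMandler,PittelSorkin}.
In coding theory it asks whether a low-density parity check code has exactly its design rate~\cite{RU}.
Coja-Oghlan, Gao, Hahn-Klimroth, Lee, M\"uller and Rolvien~\cite{FullRank} answered it for very general row and column degree distributions.
Their criterion is that an explicit function $\Phi$ on $[0,1]$ attain its maximum at zero only.

Their proof is long.
An Aizenman--Sims--Starr coupling~\cite{Aizenman} bounds the rank of an augmented matrix by an optimisation problem in two variables, whose solution shows that most kernel vectors are nearly equidistributed.
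These vectors are then counted up to a factor $1+o(1)$, which takes an analysis of certain integer lattices and two multivariate local limit theorems.
The second moment method finishes the argument.

The proof given here dispenses with all of these steps.
Call a variable frozen if it vanishes in every kernel vector.
We will see that $\Phi(0)-\Phi(z)$ compares the number of frozen variables with the number of equations that take part in freezing them.
Since it takes at least $j$ equations to freeze $j$ variables, the criterion forces almost all variables to be unfrozen.
As a consequence, the difference of two random unit vectors is unlikely to lie in the row space.
On the other hand, switching two random edges of the underlying graph turns a linear dependency among the rows into just such a difference, and it does not change the distribution of the matrix.
So dependencies must be unlikely as well.

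\subsection{Results}\label{sec_results}
The model is that of~\cite{Rank,FullRank}, except that we assume two moments where those papers assume slightly more than two.
Fix integer-valued random variables $\vd\geq0$ and $\vk\geq3$ with $\ex[\vd^2]+\ex[\vk^2]<\infty$.
Write $d,k$ for their means, $D,K$ for their probability generating functions and $\fd,\fk$ for the greatest common divisors of their supports.
Define
\begin{equation}\label{eqPhi}
\Phi(z)=D\left(1-K'(z)/k\right)-\frac dk\left(1-K(z)-(1-z)K'(z)\right)\qquad(0\leq z\leq1).
\end{equation}
The \emph{full rank condition} reads
\begin{equation}\label{eqmain}
\Phi(z)<\Phi(0)\qquad\text{for all }0<z\leq1.
\end{equation}
It implies that $d>0$, which we assume from now on.

For a multiple $n$ of $\fk$, take $\vm\sim\Po(dn/k)$ and copies $\vd_1,\vd_2,\ldots$ of $\vd$ and $\vk_1,\vk_2,\ldots$ of $\vk$, all independent, and condition on the event
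\begin{equation}\label{eqsums}
\vd_1+\cdots+\vd_n=\vk_1+\cdots+\vk_{\vm}.
\end{equation}
Then draw $\GG$ uniformly among the simple bipartite graphs between $\vm$ rows and $n$ columns in which row $a$ has degree $\vk_a$ and column $i$ has degree $\vd_i$.
The proof will show that such graphs exist with high probability (\whp), that is, with probability tending to one as $n\to\infty$.

\subsubsection{Finite fields and the rationals}
Let $q$ be a prime power and let $\CHI$ be a random non-zero element of $\FF_q$, with any distribution.
The $\vm\times n$ matrix $\bbA$ has an independent copy of $\CHI$ at each edge of $\GG$ and zeros elsewhere.
The following is the main theorem of~\cite{FullRank}.

\begin{theorem}\label{thm_main}
Suppose that \eqref{eqmain} holds and that $\gcd(q,\fd)=1$.
Then \whp\ the rows of $\bbA$ are linearly independent over $\FF_q$.
\end{theorem}

The same proof gives the companion result of~\cite{FullRank} on the $\{0,1\}$-biadjacency matrix $\BB$ of $\GG$.

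\begin{corollary}\label{cor_Q}
Under \eqref{eqmain}, \whp\ the rows of $\BB$ are linearly independent over $\QQ$.
\end{corollary}

\subsubsection{Given degrees and arbitrary fields}
We derive both statements from one in which neither the degrees nor the coefficients are random.
For infinitely many $n$ let $d_1,\ldots,d_n\geq0$ and $k_1,\ldots,k_m\geq3$ be integers, depending on $n$, with $\sum_id_i=\sum_ak_a=N$.
Call these degrees \emph{admissible} if
\begin{enumerate}[(D1)]
\item the empirical distributions of $(d_i)_{i\in[n]}$ and $(k_a)_{a\in[m]}$ converge to the laws of $\vd$ and $\vk$, and
\item $\sum_id_i^2+\sum_ak_a^2=O(n)$.
\end{enumerate}
In this case $N\sim dn$ by uniform integrability.
Since $N^2\leq m\sum_ak_a^2$ we have $m=\Omega(n)$, and so $N\sim km$ for the same reason.

In the \emph{pairing model}, row $a$ owns $k_a$ \emph{clones}, column $i$ owns $d_i$ clones, and $\pi$ is a uniformly random bijection from the row clones to the column clones.
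For a row clone $e$ let $a(e)$ be the row that owns $e$ and let $x(e)$ be the column that owns its \emph{partner} $\pi(e)$.
Let $\FF$ be a field, let $u_1,\ldots,u_n$ be the unit row vectors of $\FF^n$, and fix a non-zero coefficient $\chi_e\in\FF$ for each row clone $e$.
The $m\times n$ matrix $\vA$ has the rows
\[
\vA_a=\sum_{e:\,a(e)=a}\chi_e\,u_{x(e)}\qquad(a\in[m]).
\]

\begin{theorem}\label{thm_pairing}
Suppose that \eqref{eqmain} holds and that $\fd\neq0$ in $\FF$.
Then for any admissible degrees and any non-zero coefficients, $\rk\vA=m$ \whp
\end{theorem}

\subsection{Examples}
Two of the examples from~\cite{FullRank} illustrate the two hypotheses.

\begin{example}[random $k$-XORSAT]
For $\vd\sim\Po(d)$ and constant $\vk=k$ we have $\fd=1$, and \eqref{eqmain} becomes
\[
1-\exp(-dz^{k-1})>\frac dk\left(z^k+k(1-z)z^{k-1}\right)\qquad\text{for all }0<z\leq1.
\]
Over $\FF_2$ this is the satisfiable regime of random $k$-XORSAT.
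In the proof, the left side will count frozen variables and the right side the equations available to freeze them.
\end{example}

\begin{example}[degrees divisible by the characteristic]\label{ex_div}
If every $\chi_e$ equals one and every $d_i$ is zero in $\FF$, then the rows of $\vA$ add up to zero.
So the hypothesis on $\fd$ cannot be dropped.
Remark~\ref{rem_div} shows that under \eqref{eqmain} this is \whp\ the only dependency, up to scaling.
\end{example}

\section{Overview}\label{sec_overview}

\noindent
Except where we discuss the random degrees of Theorem~\ref{thm_main}, we work in the pairing model with admissible degrees.
The row space of a matrix $B$ is denoted by $\row(B)$.

\subsection{Frozen columns and active rows}
Let $B$ be a matrix with $n$ columns.
As in~\cite{Rank}, column $i$ is \emph{frozen} if $u_i\in\row(B)$, and $\fF(B)$ is the set of frozen columns.
We call row $a$ \emph{active} if there is a vector $y$ with $y_a\neq0$ and $y^\top B\in\{u_1,\ldots,u_n\}$.
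The span of the active rows contains $u_i$ for every frozen $i$.
Comparing dimensions gives the following.

\begin{fact}\label{fact_count}
Every matrix has at least as many active rows as frozen columns.
\end{fact}

We apply this to a small perturbation of $\vA$.
Let $\mu$ be the distribution on $[n]$ given by $\mu(i)=d_i/N$.
Let $\vp_1,\vp_2,\ldots$ be samples from $\mu$, called \emph{pins}, and write $B[t]$ for the matrix $B$ with the rows $u_{\vp_1},\ldots,u_{\vp_t}$ appended.
Set
\[
T=\lceil n/\log n\rceil,\qquad s=\lceil n/\log^2n\rceil,
\]
and let $\THETA$ be uniform on $\{0,\ldots,T-1\}$.
The pins, $\THETA$ and $\pi$ are mutually independent.
Call the last $s$ rows of $\vA$ the \emph{reserve}, obtain $\vA^-$ by deleting them, and put
\[
\vM=\vA^-[\THETA].
\]
Let $\cA$ be the set of rows of $\vA^-$ that are active in $\vM$.
Finally, define the continuous functions
\[
f(z)=1-D\left(1-K'(z)/k\right),\qquad g(z)=K(z)+(1-z)K'(z).
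\]
Both vanish at zero, and \eqref{eqPhi} gives
\begin{equation}\label{eqfg}
\Phi(0)-\Phi(z)=f(z)-\frac dk\,g(z).
\end{equation}

\begin{proposition}\label{prop_cavity}
There are random variables $\ALPHA=\ALPHA_n\in[0,1]$ such that
\[
\ex|\fF(\vM)|\geq n\,\ex f(\ALPHA)-o(n)\qquad\text{and}\qquad\ex|\cA|\leq m\,\ex g(\ALPHA)+o(n).
\]
\end{proposition}

The idea is to take a few rows out and put them back.
Each of their clones lands in an already frozen column with some probability $\ALPHA$.
A column freezes if one of its rows meets only frozen columns otherwise, which accounts for $f$.
A row that meets two unfrozen columns is \whp\ inactive, which accounts for $g$.
We need no information about the distribution of $\ALPHA$.

The full rank condition enters only through the next proof.

\begin{corollary}\label{cor_frozen}
If \eqref{eqmain} holds, then $\ex|\fF(\vM)|=o(n)$.
\end{corollary}
\begin{proof}
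Fact~\ref{fact_count} gives $|\fF(\vM)|\leq|\cA|+T$.
Hence, by Proposition~\ref{prop_cavity},
\begin{equation}\label{eqsandwich}
\ex f(\ALPHA)-o(1)\leq\frac1n\ex|\fF(\vM)|\leq\frac dk\,\ex g(\ALPHA)+o(1).
\end{equation}
By \eqref{eqfg} it follows that $\ex[\Phi(0)-\Phi(\ALPHA)]\leq o(1)$.
As $\Phi$ is continuous, \eqref{eqmain} forces $\ALPHA\to0$ in probability.
So the right side of \eqref{eqsandwich} tends to zero.
\end{proof}

\subsection{One switching}
Because $T$ is much larger than $s$, Corollary~\ref{cor_frozen} carries over to the unperturbed matrix in the following form.

\begin{proposition}\label{prop_pair}
If \eqref{eqmain} holds, then $\pr\left[u_{\vp_1}-u_{\vp_2}\in\row(\vA)\right]=o(1)$.
\end{proposition}

For $y\in\FF^m$ give each row clone $e$ the \emph{weight} $w_y(e)=y_{a(e)}\chi_e$, so that
\begin{equation}\label{eqweights}
y^\top\vA=\sum_ew_y(e)\,u_{x(e)}.
\end{equation}
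A union bound will show that the weights of a dependency cannot be almost constant.
This is the only step that uses the hypothesis on $\fd$.

\begin{proposition}\label{prop_spread}
If $\fd\neq0$ in $\FF$, then there is $\eps>0$ such that \whp\ the following holds.
For every $y\neq0$ with $y^\top\vA=0$ and every $c\in\FF$, at least $\eps N$ row clones $e$ satisfy $w_y(e)\neq c$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm_pairing}]
Choose two row clones $e,e'$ uniformly, independently of each other and of $\pi$, and let $i=x(e)$ and $i'=x(e')$.
Exchange the partners of $e$ and $e'$ to obtain a bijection $\pi'$ with matrix $\vA'$.
Given $e,e'$, the bijection $\pi'$ is uniform.
Hence $\pi'$ is independent of $(e,e')$, and given $\pi'$ the column clones $\pi'(e),\pi'(e')$ are independent and uniform.
So $(\vA',i',i)$ has the same law as $(\vA,\vp_1,\vp_2)$.

Whenever $\rk\vA<m$, select a vector $y\neq0$ with $y^\top\vA=0$ as a function of $\pi$ alone.
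By \eqref{eqweights},
\[
y^\top\vA'=y^\top\vA'-y^\top\vA=\left(w_y(e)-w_y(e')\right)(u_{i'}-u_i).
\]
Thus $u_{i'}-u_i\in\row(\vA')$ as soon as $w_y(e)\neq w_y(e')$.
If $\pi$ satisfies the conclusion of Proposition~\ref{prop_spread}, then given $\pi$ this happens with probability at least $\eps$.
Therefore
\[
\eps\,\pr[\rk\vA<m]-o(1)\leq\pr\left[u_{i'}-u_i\in\row(\vA')\right]=\pr\left[u_{\vp_1}-u_{\vp_2}\in\row(\vA)\right],
\]
and the right side is $o(1)$ by Proposition~\ref{prop_pair}.
\end{proof}

\subsection{Random degrees}
What remains is routine.
We have to check that the conditioning on \eqref{eqsums} does not distort the degrees.

\begin{proposition}\label{prop_degrees}
Given \eqref{eqsums}, the empirical distributions of $(\vd_i)_{i\leq n}$ and $(\vk_a)_{a\leq\vm}$ converge in probability to the laws of $\vd$ and $\vk$, and $\sum_{i\leq n}\vd_i^2+\sum_{a\leq\vm}\vk_a^2$ has expectation $O(n)$.
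\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm_main} and Corollary~\ref{cor_Q}]
Take $\FF=\FF_q$ for the theorem, and $\FF=\QQ$, $\CHI=1$ for the corollary.
In both cases $\fd\neq0$ in $\FF$.
By \emph{failure} we mean that $\GG$ does not exist or that the rows of its matrix are dependent.

First fix admissible degrees and let the $\chi_e$ be independent copies of $\CHI$.
Theorem~\ref{thm_pairing}, applied to the least favourable coefficients for each $n$, shows that $\rk\vA=m$ \whp\
The pairing yields a simple graph with probability $\Omega(1)$ by Fact~\ref{fact_simple} below.
Given that it does, the graph is uniform and its edges carry independent copies of $\CHI$.
So the probability of failure tends to zero along any admissible degrees.

Now suppose that with random degrees the probability of failure exceeds $3\delta>0$ for infinitely many $n$.
For these $n$, with probability at least $2\delta$ the degrees are such that failure has conditional probability at least $\delta$.
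By Proposition~\ref{prop_degrees} and Markov's inequality, there are $C$ and $\gamma_n\to0$ such that for large $n$, with probability at least $1-\delta$, the squares of the degrees sum to at most $Cn$ and both empirical distributions are within total variation distance $\gamma_n$ of their limits.
The two events intersect.
Picking degrees from the intersection for each such $n$ contradicts the previous paragraph.
\end{proof}

\subsection{Discussion and related work}
Theorem~\ref{thm_main} and Corollary~\ref{cor_Q} are due to~\cite{FullRank}, under the assumption of finite $(2+\eta)$-th moments for some $\eta>0$.
They have since been applied to linear equations over rings~\cite{GaoMorrison}.
The asymptotic formula $\rk\bbA/n\to1-\max\Phi$ from~\cite{Rank} shows that \eqref{eqmain} is close to necessary; we do not use it.
For the rank of the $k$-XORSAT matrix beyond the satisfiability threshold, a regime not considered here, see also~\cite{CojaRolvien}.

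The closest earlier simplification that we know of is by Coja-Oghlan, Kang, Krieg and Rolvien~\cite{Revisited}, who treat independent rows with exactly $k$ non-zero entries.
Building on~\cite{Parity}, they express the local statistics of a pinned matrix through its unknown frozen fraction, and then use the full rank condition to show that this fraction is $o(1)$.
Proposition~\ref{prop_cavity} and Corollary~\ref{cor_frozen} follow that plan, and in their setting $f$ and $g$ are among the statistics they compute.
They carry out the plan by a first moment computation over Warning Propagation fixed points and their extensions to kernel vectors, and they finish with a second moment computation.
Here Fact~\ref{fact_count} replaces the former and the switching replaces the latter.

Pinning comes from~\cite{Montanari,RaghavendraTan}, and its linear-algebraic form from~\cite{Rank}.
Our Lemma~\ref{lem_pin} is a variant that spends more pins to get a stronger conclusion.
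The first half of its proof recovers the known statement that short relations are rare.
The device of withholding some rows to create cavities is also taken from~\cite{Rank}.
Detecting frozen columns by the effect of extra rows on the rank, as in Section~\ref{sec_pair}, is an idea used in~\cite{Ayre,FullRank}.

Switchings were combined with bounds on the level sets of kernel vectors by Cook~\cite{Cook} and by Litvak, Lytova, Tikhomirov, Tomczak-Jaegermann and Youssef~\cite{LLTTY}, for random regular digraphs.
Our switching step is closest to~\cite{LLTTY}.
That argument stops at corank one because it lacks a bound on the number of switchings that lower the rank of a full rank matrix.
For the rectangular matrices studied here, Proposition~\ref{prop_pair} plays the role of such a bound.
Other ways of passing from approximate to exact rank by excluding sparse kernel vectors appear in~\cite{FKSS,GKSS}.
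The union bound in Section~\ref{sec_spread} is the usual estimate for small stopping sets of a code~\cite{RU}.

To our knowledge, the new ingredients are the count of active rows, the second half of the proof of Lemma~\ref{lem_pin}, which makes that count possible, and the use of a switching to turn the scarcity of frozen columns into exact full rank.

\subsection{Organisation}
Section~\ref{sec_pre} proves the pinning lemma and states the two standard results that we quote.
Sections~\ref{sec_cavity}--\ref{sec_degrees} prove Propositions~\ref{prop_cavity}, \ref{prop_pair}, \ref{prop_spread} and~\ref{prop_degrees}, in this order.

\section{Preliminaries}\label{sec_pre}

\noindent
To show that a row is inactive we must exclude that it helps to freeze \emph{any} column, including columns that it does not meet.
This leads to the following notion.

\begin{definition}
Let $B$ be a matrix with $n$ columns and write $\bar u_i$ for the class of $u_i$ in $\FF^n/\row(B)$, so that $i$ is frozen if and only if $\bar u_i=0$.
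A sequence $(v_1,\ldots,v_\ell)\in[n]^\ell$ is \emph{tangled} in $B$ if there is an identity
\begin{equation}\label{eqtangled}
c_1\bar u_{v_1}+\cdots+c_\ell\bar u_{v_\ell}=c\,\bar u_i\qquad(i\in[n],\ c,c_1,\ldots,c_\ell\in\FF)
\end{equation}
in which at least two summands on the left are non-zero.
\end{definition}

\begin{lemma}\label{lem_pin}
Fix $\ell\geq2$.
Let $B$ be any matrix with $n$ columns and let $v_1,\ldots,v_\ell$ be samples from $\mu$, independent of each other, of the pins and of $\THETA$.
Then $(v_1,\ldots,v_\ell)$ is tangled in $B[\THETA]$ with probability $O(n^{-1/3}\log n)$, where the constant depends on $\ell$ only.
\end{lemma}
\begin{proof}
Let $R=\lceil n^{1/3}\rceil$ and assume $R\geq2\ell$.
We may realise the samples as future pins, so put $v_r=\vp_{\THETA+r}$ for all $r\in[R]$.
The sets $F_t=\fF(B[t])$ increase with $t$.
Hence, given all the pins, a fixed column belongs to $F_{\THETA+R}\setminus F_{\THETA}$ for at most $R$ of the $T$ values of $\THETA$.
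Consequently,
\begin{equation}\label{eqnew}
\ex\,\mu(F_{\THETA+R}\setminus F_{\THETA})\leq R/T\qquad\text{and}\qquad\ex|F_{\THETA+R}\setminus F_{\THETA}|\leq nR/T.
\end{equation}

Take classes modulo $\row(B[\THETA])$.
Let $\cI$ be the event that the non-zero terms of $\bar u_{v_1},\ldots,\bar u_{v_R}$ form a linearly independent family.
If $\cI$ fails, then some non-zero $\bar u_{v_r}$ is spanned by its predecessors, which means that $v_r\in F_{\THETA+r-1}\setminus F_{\THETA}$.
Given $\THETA$ and the earlier pins, $v_r$ has law $\mu$.
So the first bound in \eqref{eqnew} shows that $\cI$ fails with probability at most $R^2/T$.

Call a set $J\subseteq[R]$ with $|J|\geq2$ \emph{special} if $\cI$ occurs and some column $i$ satisfies $\bar u_i=\sum_{r\in J}c_r\bar u_{v_r}$ with all summands non-zero.
By linear independence, such a column $i$ lies in $F_{\THETA+R}\setminus F_{\THETA}$ and determines $J$.
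So by \eqref{eqnew} the expected number of special sets is at most $nR/T$.
Given $B[\THETA]$ the samples $v_1,\ldots,v_R$ are exchangeable, and thus sets of equal size are equally likely to be special.
Hence a given $J\subseteq[\ell]$ with $|J|\geq2$ is special with probability at most $(nR/T)/\binom R{|J|}\leq(nR/T)/\binom R2$.

Finally, if $\cI$ occurs and $(v_1,\ldots,v_\ell)$ is tangled, then $c\neq0$ in \eqref{eqtangled}, and so some $J\subseteq[\ell]$ is special.
The probability of being tangled is therefore at most
\[
\frac{R^2}T+\frac{2^{\ell+1}n}{(R-1)T}=O(n^{-1/3}\log n).\qedhere
\]
\end{proof}

The next two facts serve only to pass from Theorem~\ref{thm_pairing} to the model of Theorem~\ref{thm_main}.
The first is a special case of a theorem of Blanchet and Stauffer, and the second is Gnedenko's local limit theorem.

\begin{fact}[\cite{BlanchetStauffer}; see also \cite{Janson}]\label{fact_simple}
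If $N\to\infty$ and $\sum_id_i^2+\sum_ak_a^2=O(N)$, then with probability $\Omega(1)$ the pairing model joins no row to any column more than once.
\end{fact}

\begin{fact}[{\cite[\S49]{GK}}]\label{fact_llt}
Let $Y$ be a sum of $n$ independent copies of an integer-valued random variable with mean $d$ and variance $\sigma^2\in(0,\infty)$, whose support contains $0$ and has greatest common divisor $\fk$.
Then, uniformly in $t\in\fk\ZZ$,
\[
\sqrt n\,\pr[Y=t]=\frac{\fk}{\sigma\sqrt{2\pi}}\exp\left(-\frac{(t-dn)^2}{2\sigma^2n}\right)+o(1).
\]
\end{fact}

\section{Proof of Proposition~\ref{prop_cavity}}\label{sec_cavity}

\noindent
Fix an integer $L\geq1$.
Choose columns $i_1,\ldots,i_L$ and non-reserve rows $b_1,\ldots,b_L$ uniformly, independently of each other and of everything else.
Then for every $j\in[L]$,
\begin{equation}\label{eqsample}
\pr[i_j\in\fF(\vM)]=\frac{\ex|\fF(\vM)|}n,\qquad\pr[b_j\in\cA]=\frac{\ex|\cA|}{m-s}.
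\end{equation}
We estimate these probabilities by revealing $\vM$ in three rounds.

\subsection{The neighbours of the sample}
Reveal the partners of all clones of $i_1,\ldots,i_L$.
For $h\in[d_{i_j}]$ let $a_{j,h}$ be the row that is matched to the $h$-th clone of $i_j$.
Let $\cE$ be the event that the columns $i_j$ are distinct and that all the rows $a_{j,h}$ and $b_j$ are distinct and outside the reserve.

By (D1) the number of partners revealed is bounded in probability, and each is uniform among the row clones not yet used.
By (D2) each row owns $O(\sqrt n)$ clones, and by Cauchy--Schwarz the reserve owns $O(\sqrt{sn})=o(N)$ clones.
Hence $\pr[\cE]\to1$.
Moreover, by (D1) the array of degrees $d_{i_j}$, $k_{b_j}$, $k_{a_{j,h}}$ converges in total variation to an array of independent copies of $\vd$, $\vk$ and $\hat\vk$, respectively, where $\pr[\hat\vk=t]=t\,\pr[\vk=t]/k$.

Consider the random functions
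\[
f_j(z)=1-\prod_{h=1}^{d_{i_j}}\left(1-z^{k_{a_{j,h}}-1}\right),\qquad g_j(z)=z^{k_{b_j}}+k_{b_j}(1-z)z^{k_{b_j}-1}.
\]
Both are non-decreasing maps from $[0,1]$ to $[0,1]$; indeed, $g_j(z)$ is the probability of at most one success in $k_{b_j}$ independent trials with success probability $1-z$.
For the limiting array the pairs $(f_j,g_j)$ are independent and identically distributed with mean $(f,g)$, because $\ex[z^{\hat\vk-1}]=K'(z)/k$.
Apply the law of large numbers at the points of a fine grid, and use monotonicity and the continuity of $f,g$ in between.
This yields numbers $\eps_L$, tending to zero as $L\to\infty$, such that
\begin{equation}\label{eqlln}
\ex\Big\|\frac1L\sum_{j=1}^Lf_j-f\Big\|_\infty+\ex\Big\|\frac1L\sum_{j=1}^Lg_j-g\Big\|_\infty\leq\eps_L+o(1).
\end{equation}

\subsection{The bulk}
Suppose that $\cE$ occurs and let $W$ be the set of the rows $a_{j,h}$ and $b_j$.
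Reveal the partners of the clones of all non-reserve rows outside $W$.
These rows form a matrix $B$ whose columns $i_1,\ldots,i_L$ are zero, and $\vM$ consists of $B[\THETA]$ together with the rows in $W$.

Call the column clones whose partners are still unknown \emph{cavities}.
None of them belongs to $i_1,\ldots,i_L$.
There are at least $s$ cavities, because no clone of the reserve has been matched yet.
Hence the law $\nu$ of the column that owns a uniformly random cavity satisfies
\begin{equation}\label{eqnu}
\nu(i)\leq d_i/s=O(\log^2n)\,\mu(i)\qquad(i\in[n]).
\end{equation}
Now reveal $\THETA$ and the pins, and set
\[
\ALPHA=\nu\left(\fF(B[\THETA])\right).
\]
If $\cE$ fails, set $\ALPHA=0$.

\subsection{The remaining rows}
Let $e_1,\ldots,e_\ell$ be the clones of the rows in $W$ whose partners are still unknown.
Each row $a_{j,h}$ owns $k_{a_{j,h}}-1$ of them and each row $b_j$ owns $k_{b_j}$.
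In particular, $\ell$ is determined by the first round and is bounded in probability.
Reveal the columns $v_r=x(e_r)$, and call $e_r$ \emph{free} if $v_r\notin\fF(B[\THETA])$.

\begin{claim}\label{claim_det}
On $\cE$ the following hold for every $j\in[L]$.
\begin{enumerate}[(i)]
\item If some row $a_{j,h}$ owns no free clone, then $i_j\in\fF(\vM)$.
\item If $b_j$ owns two free clones and $b_j\in\cA$, then $(v_1,\ldots,v_\ell)$ is tangled in $B[\THETA]$.
\end{enumerate}
\end{claim}
\begin{proof}
In (i) the row $a_{j,h}$ is a non-zero multiple of $u_{i_j}$ plus a combination of unit vectors that lie in $\row(B[\THETA])\subseteq\row(\vM)$.
So $u_{i_j}\in\row(\vM)$.

For (ii) choose $y$ and $i$ with $y^\top\vM=u_i$ and $y_{b_j}\neq0$.
Then $\sum_{a\in W}y_a\vA_a-u_i\in\row(B[\THETA])$.
The linear map that sets the coordinates $i_1,\ldots,i_L$ to zero sends each row of $B[\THETA]$ to itself or to zero, so it maps $\row(B[\THETA])$ into itself.
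Applying this map and passing to classes modulo $\row(B[\THETA])$, we get
\[
\sum_{r=1}^\ell y_{a(e_r)}\chi_{e_r}\bar u_{v_r}=c\,\bar u_i\qquad\text{with }c\in\{0,1\}.
\]
The two free clones of $b_j$ contribute non-zero summands.
\end{proof}

Given the first two rounds, the partners of $e_1,\ldots,e_\ell$ are sampled from the cavities uniformly without replacement.
So the conditional law of $(v_1,\ldots,v_\ell)$ is within total variation distance $\ell^2/s$ of $\nu^{\otimes\ell}$.
This has two consequences.

First, $\THETA$ and the pins are independent of $(B,\nu,\ell)$.
By \eqref{eqnu} and Lemma~\ref{lem_pin}, given $(B,\nu,\ell)$ the sequence $(v_1,\ldots,v_\ell)$ is therefore tangled in $B[\THETA]$ with probability at most
\[
\ell^2/s+O\big(n^{-1/3}\log^{2\ell+1}n\big).
\]
This is $o(1)$ for every fixed $\ell$, uniformly in $B$ and $\nu$.
So \whp\ the sequence is not tangled.

Second, under $\nu^{\otimes\ell}$ the clones $e_r$ are free independently with probability $1-\ALPHA$.
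Under this law, the hypothesis of Claim~\ref{claim_det}(i) holds with probability $f_j(\ALPHA)$, and $b_j$ owns at most one free clone with probability $g_j(\ALPHA)$.

Claim~\ref{claim_det} thus gives
\[
\pr[i_j\in\fF(\vM)]\geq\ex f_j(\ALPHA)-o(1),\qquad\pr[b_j\in\cA]\leq\ex g_j(\ALPHA)+o(1).
\]
Average over $j$ and use \eqref{eqsample}.
Since \eqref{eqlln} is uniform in the argument, it applies at the random point $\ALPHA$, and we obtain
\[
\frac{\ex|\fF(\vM)|}n\geq\ex f(\ALPHA)-\eps_L-o(1),\qquad\frac{\ex|\cA|}{m-s}\leq\ex g(\ALPHA)+\eps_L+o(1).
\]
Letting $L$ tend to infinity sufficiently slowly with $n$ proves the proposition.\qed

\section{Proof of Proposition~\ref{prop_pair}}\label{sec_pair}

\noindent
By Cauchy--Schwarz and (D2), every set $S\subseteq[n]$ has $\mu(S)=O(\sqrt{|S|/n})$.
So Corollary~\ref{cor_frozen} implies that $\ex\,\mu(\fF(\vM))=o(1)$.

Let $\rho_t=\ex\,\mu(\fF(\vA[t]))$.
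This is the probability that the pin $\vp_{t+1}$ fails to raise the rank of $\vA[t]$, and it is non-decreasing in $t$.
Summing over the first $T$ pins, for $\vA$ and likewise for $\vA^-$, we get
\[
\sum_{t=0}^{T-1}\rho_t=T-\ex\left[\rk\vA[T]-\rk\vA\right],\qquad T\,\ex\,\mu(\fF(\vM))=T-\ex\left[\rk\vA^-[T]-\rk\vA^-\right].
\]
Since $\rk\vA[T]\geq\rk\vA^-[T]$ and $\rk\vA\leq\rk\vA^-+s$, it follows that
\[
(T-1)\rho_1\leq\sum_{t=0}^{T-1}\rho_t\leq T\,\ex\,\mu(\fF(\vM))+s=o(T).
\]
Finally, if $u_{\vp_1}-u_{\vp_2}\in\row(\vA)$, then $\vp_2\in\fF(\vA[1])$, an event of probability $\rho_1=o(1)$.\qed

\section{Proof of Proposition~\ref{prop_spread}}\label{sec_spread}

\noindent
Suppose that $y\neq0$, that $y^\top\vA=0$, and that fewer than $\eps N$ row clones have weight different from $c$.
By \eqref{eqweights}, the weights of the clones matched to any one column add up to zero.

\smallskip\noindent\textbf{Case 1: $c\neq0$.}
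Since $\fd\neq0$ in $\FF$, some $j$ in the support of $\vd$ is non-zero in $\FF$.
If $\eps<\pr[\vd=j]/d$, then for large $n$ more than $\eps N$ columns have degree $j$.
One of them is matched only to clones of weight $c$.
This gives $jc=0$, a contradiction.

\smallskip\noindent\textbf{Case 2: $c=0$.}
The support of $y$ is a non-empty set $S$ of rows that own $h<\eps N$ clones in total, and no column is matched to exactly one of these clones.
We show that for small $\eps$, \whp\ no such set $S$ exists.

For a fixed $S$, the partners of its clones form a uniformly random $h$-set of column clones.
The number of $h$-sets that meet no column exactly once is the coefficient of $t^h$ in $\prod_i\left((1+t)^{d_i}-d_it\right)$, a polynomial with non-negative coefficients.
Choose a constant $C$ with $\sum_id_i^2\leq CN$.
As $\eul^z-z\leq\eul^{z^2}$ for $z\geq0$, the coefficient is at most $t^{-h}\exp(CNt^2)$ for every $t>0$.
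Take $t=\sqrt{h/N}$ and divide by $\binom Nh\geq(N/h)^h$.
This shows that $S$ has the stated property with probability at most $\eul^{Ch}(h/N)^{h/2}$.

Every row owns at least three clones, so $|S|\leq h/3$ and $m\leq N/3$.
Hence for a given $h$ the number of choices of $S$ is at most
\[
\sum_{j\leq h/3}\binom mj\leq(N/h)^{h/3}(1+h/N)^m\leq(\eul N/h)^{h/3}.
\]
With $C'=\eul^{6C+2}$, the probability that some such $S$ exists is thus at most $\sum_{1\leq h<\eps N}(C'h/N)^{h/6}$.
If $\eps\leq1/(2C')$, then the $h$-th term is at most $2^{-h/6}$, and it tends to zero for each fixed $h$.
So the sum is $o(1)$.\qed

\begin{remark}\label{rem_div}
In Example~\ref{ex_div}, subtracting $c$ from every entry of a non-constant $y$ with $y^\top\vA=0$ gives another non-zero dependency.
So Case~2 alone yields the conclusion of Proposition~\ref{prop_spread} for all non-constant $y$.
Under \eqref{eqmain} the switching argument then shows that \whp\ there is no such $y$, whence $\rk\vA=m-1$.
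\end{remark}

\section{Proof of Proposition~\ref{prop_degrees}}\label{sec_degrees}

\noindent
In this section all probabilities are unconditional.
Let $X$ and $Y$ be the left and right sides of \eqref{eqsums}; they are independent.
Being a sum of $n$ independent compound Poisson variables with mean $d$, the variable $Y$ is covered by Fact~\ref{fact_llt}.
Thus $\max_t\pr[Y=t]=O(n^{-1/2})$, and for any fixed $C$ we have $\pr[Y=t]=\Omega(n^{-1/2})$ uniformly over all $t\in\fk\ZZ$ with $|t-dn|\leq C\sqrt n$.

Fix $j_0$ in the support of $\vd$.
As $\fk$ divides $n$, we have $X\equiv\sum_{i\leq n}(\vd_i-j_0)\pmod\fk$.
This is a random walk on $\ZZ/\fk\ZZ$ that stays put with positive probability, so it converges to the uniform distribution on a subgroup.
Hence $\pr[X\in\fk\ZZ]\geq1/\fk-o(1)$.
By Chebyshev's inequality, $\pr[|X-dn|>C\sqrt n]\leq1/(2\fk)$ for large $C$.
Consequently,
\begin{equation}\label{eqcond}
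\pr[X=Y]=\Omega(n^{-1/2}).
\end{equation}

Let $\vm_j$ be the number of rows of degree $j$.
The $\vm_j$ are independent Poisson variables with means $\pr[\vk=j]\,dn/k$, and $Y=\sum_jj\,\vm_j$.
By the Chernoff bound, each of $\vm$, $\vm_j$ and the number of columns of degree $j$ deviates from its mean by $\delta n$ with probability $\exp(-\Omega(n))$, for any fixed $j$ and $\delta>0$.
In view of \eqref{eqcond}, this proves the first assertion.

For the second, the Poisson distribution satisfies $\ex[\vm_j\mathbf 1\{Y=t\}]=\ex[\vm_j]\,\pr[Y=t-j]$.
Conditioning on $\vd_1,\ldots,\vd_n$, we therefore find
\[
\ex\Big[\Big(\sum_{i\leq n}\vd_i^2+\sum_jj^2\vm_j\Big)\mathbf 1\{X=Y\}\Big]\leq\Big(n\,\ex[\vd^2]+\frac{dn}k\,\ex[\vk^2]\Big)\max_t\pr[Y=t]=O(\sqrt n).
\]
Dividing by \eqref{eqcond} completes the proof.\qed

\end{document}
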